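\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathcal V}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\dv}{\operatorname{\underline{dim}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\im}{im}
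\DeclareMathOperator{\coker}{coker}

\title[Realization over arbitrary fields]{The realization problem for simple refinement monoids over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every countable simple weakly unperforated Riesz group, with arbitrary torsion, is the ordered $K_0$-group of a simple unit-regular algebra over any prescribed field. It follows that a countable simple conical refinement monoid with weakly unperforated Grothendieck group is realized by a von Neumann regular algebra over an uncountable field if and only if it is separative. The algebras are built from representations of quivers, and their $K_0$-groups are controlled by the Bergman--Small theorem on PI degrees.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The isomorphism classes of finitely generated projective modules over a ring $R$ form a commutative monoid $\V(R)$ under direct sum. When $R$ is (von Neumann) regular, this monoid is conical and has refinement \cite[Theorem 2.8]{vnrr}. The realization problem asks whether each countable conical refinement monoid arises from a regular ring; see the survey \cite{Areal}. Some bound on the size is needed, as Wehrung found counterexamples of cardinality $\aleph_2$ \cite{Weh}.

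The main positive results hold for algebras over an arbitrary field. They cover countable dimension monoids \cite{Ell76,EHS}, the monoids $H\sqcup\{0\}$ with $H$ a countable abelian group \cite{AGP}, graph monoids \cite{AB}, and, by the theorem of Ara, Bosa and Pardo \cite{ABP}, all finitely generated conical refinement monoids. The last result was recently extended to countable super adaptable monoids \cite{ABCPV}. All of these monoids are \emph{tame}, that is, direct limits of finitely generated refinement monoids \cite{AG15}.

For the remaining monoids, called \emph{wild}, the field matters. Wehrung and Goodearl observed, using \cite{GM} and \cite{CL}, that some of them can be realized over a countable field but over no uncountable one \cite[Section 4]{Areal}. Ara and Goodearl studied two explicit non-simple wild monoids, one realizable over every field and the other only over countable fields \cite{AG17}. Simple wild monoids occur in Goodearl's construction of simple unit-regular algebras with torsion in $K_0$ \cite{G95}, which is carried out over countable fields.

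Our main result realizes a large class of simple monoids, many of them wild, with no restriction on the field. A partially ordered abelian group is \emph{weakly unperforated} if $ng>0$ with $n\ge1$ implies $g>0$.

\begin{thmx}\label{ThmA}
Let $G$ be a countable simple weakly unperforated Riesz group, let $0<u\in G$, and let $K$ be any field. Then there is a simple unit-regular $K$-algebra $R$ with $(\V(R),[R])\cong(G^+,u)$.
\end{thmx}

For instance, for a countable abelian group $H$ one may take $G=\mathbb Q\oplus H$, where $(q,h)>0$ means $q>0$. Thus every countable torsion abelian group is the torsion subgroup of the countable $K_0$-group of a simple unit-regular complex algebra. If $H$ has torsion then $G^+$ is perforated, and hence wild \cite[Section 3]{AG15}.

From Theorem \ref{ThmA} we get an exact criterion over uncountable fields. We call the Grothendieck group $G(M)$ of a monoid $M$ weakly unperforated if $g\in G(M)$ lies in the image of $M$ whenever some $ng$ with $n\ge 1$ is a nonzero element of that image.

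\begin{thmx}\label{ThmB}
Let $M$ be a countable simple conical refinement monoid such that $G(M)$ is weakly unperforated. The following are equivalent:
\begin{enumerate}[\rm(i)]
\item $M\cong\V(R)$ for a regular algebra $R$ over some uncountable field;
\item for every field $K$ there is a regular $K$-algebra $R$ with $M\cong\V(R)$;
\item $M$ is separative.
\end{enumerate}
The implication {\rm(i)$\Rightarrow$(iii)} holds without the hypothesis on $G(M)$.
\end{thmx}

Let us deduce Theorem \ref{ThmB} at once. The implication (ii)$\Rightarrow$(i) is trivial, and (i)$\Rightarrow$(iii) is Corollary \ref{cor:separative}. If $M$ is separative, then by Lemma \ref{lem:dichotomy} either $M$ is cancellative or $M\setminus\{0\}$ is a group. In the first case Theorem \ref{ThmA} applies. In the second, $M$ is realized over every field by a purely infinite simple regular algebra \cite[Theorem 8.4 and Corollary 2.2]{AGP}.

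Condition (iii) is not automatic. By \cite{Weh98}, the monoid $\langle a\mid 2a=3a\rangle$ embeds in a countable simple conical refinement monoid $M$. This $M$ is not separative, and it maps onto $G(M)$, so that $G(M)$ is weakly unperforated.

We do not settle the general realization problem. For countable simple monoids over uncountable fields, the only case that our results leave undecided is that of Riesz groups which are not weakly unperforated.

\subsection*{\sc Presentation of the techniques}\hfill

Over a countable field one can hope to make the elements of an algebra regular one at a time. Over an uncountable field $K$ there are too many of them. Moreover, generic linear combinations of given maps tend to be invertible, and each such isomorphism may destroy torsion in $K_0$. We therefore fix a countable subfield $k\subseteq K$ and evaluate matrices with coefficients in $K$ only on representations defined over $k$. Matrices in the same $\Aut(K/k)$-orbit then behave alike, and there are only countably many orbits. After the preliminaries, the argument runs as follows.

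\medskip

(1) In Section \ref{sec:perp} we bound the relations in $K_0$ that are forced when a given matrix is required to be invertible. This is where the theorem of Bergman and Small \cite{BS} enters.

(2) In Section \ref{sec:models} we define the finite stages of the construction, which we call models. We show that isomorphisms and one-sided inverses can be added to a model by attaching a source to its quiver.

(3) In Section \ref{sec:absorb} we turn the kernel of an arbitrary matrix into the kernel of a surjective one. Weak unperforation lets us place all the free variables on a very small part of the space, and a universal extension absorbs that part.

(4) In Section \ref{sec:algebra} we pass to the limit and prove Theorem \ref{ThmA}. Section \ref{sec:obstruction}, which is independent of the construction, proves the necessity of separativity by a variant of an argument of Goodearl and Menal \cite{GM}.

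\section{Preliminaries}\label{sec:prelim}

\subsection{Monoids and ordered groups}
Monoids are commutative and carry the algebraic pre-order. A conical monoid $M\ne0$ is \emph{simple} if each nonzero element is an order-unit. A monoid is \emph{separative} if $2a=a+b=2b$ implies $a=b$. Equivalently, $a+x=b+x$ implies $a=b$ whenever $x\le na$ and $x\le nb$ for some $n$ \cite[Lemma 2.1]{AGOP}. A \emph{simple Riesz group} is a directed partially ordered abelian group $G$ whose positive cone $G^+$ is a simple refinement monoid.

The next two lemmas are standard.

\begin{lemma}\label{lem:dichotomy}
If $M$ is a simple separative conical monoid, then $M$ is cancellative or $M\setminus\{0\}$ is a group.
\end{lemma}

\begin{proof}
The semigroup $M\setminus\{0\}$ is cancellative. If $M$ is not, then $x+y=x$ for some nonzero $x,y$. Hence $2y=y$, and $y$ is a neutral element of $M\setminus\{0\}$. Every nonzero $z$ satisfies $z+z'=ny=y$ for some $z'$ and $n$, and then $z'+y$ is an inverse of $z$.
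\end{proof}

\begin{lemma}\label{lem:divide}
Let $G$ be a simple Riesz group that is not order-isomorphic to $\Z$.
\begin{enumerate}[\rm(a)]
\item Given $m_1,\dots,m_r>0$ and an integer $c\ge1$, there is $\varepsilon>0$ with $c\varepsilon\le m_j$ for all $j$.
\item Given $m,\varepsilon>0$ and an integer $N\ge1$, there is $m'\in G$ with $0<m-Nm'\le\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By simplicity and refinement, two nonzero elements of $G^+$ have a common lower bound $>0$, and a minimal nonzero element would generate $G^+$. So each $m>0$ is a sum of two elements $>0$, whence $m\ge2m''$ for some $m''>0$. Now iterate.

(b) Choose $\delta>0$ with $\delta\le m$ and $N\delta\le\varepsilon$. Write $m-\delta=x_1+\dots+x_L$ with $0\le x_s\le\delta$. A common refinement of the decompositions $\delta=x_s+(\delta-x_s)$ gives $\delta_0,\dots,\delta_L\ge0$ with $\delta=\sum_t\delta_t$ and $m-\delta=\sum_t t\delta_t$. For $m'=\sum_t\lfloor t/N\rfloor\delta_t$ we get $\delta\le m-Nm'\le N\delta$.
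\end{proof}

\subsection{Quivers and matrices}
\textbf{Until the end of Section \ref{sec:algebra}, $K$ is an algebraically closed field and $k$ is a countably infinite subfield of $K$.} Quivers are finite and have no oriented cycles, and representations are finite-dimensional. We refer to \cite{CB} for the basic theory. In particular, subrepresentations of projectives are projective, and quotients of injectives are injective.

For a quiver $Q$, let $\cP(Q)$ be the $k$-linear additive category whose objects are the finite formal direct sums of vertices, a morphism $i\to j$ between vertices being a $k$-linear combination of paths from $i$ to $j$. Its morphisms are called \emph{$k$-matrices}. Allowing coefficients in $K$ gives the \emph{$K$-matrices}.

A $K$-representation $X$ assigns a space $X(P)$ to each object $P$, and a linear map $f(X)\colon X(P)\to X(P')$ to each $K$-matrix $f\colon P\to P'$. It is \emph{sincere} if $X_i\ne0$ for all vertices $i$. Its dimension vector is written $\dv X$. If $V$ is a $k$-representation, then $f(V)$, $\Hom(S,V)$ and $\Ext(S,V)$ always refer to $V\otimes_kK$. Here $\Ext$ means $\Ext^1$. We say that $f$ is injective, surjective or invertible \emph{on} a class of representations if $f(V)$ is so for every $V$ in the class.

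There is an exact sequence
\begin{multline}\label{eq:standard}
0\to\Hom(S,X)\to\bigoplus_{i}\Hom_K(S_i,X_i)\\
\to\bigoplus_{a\colon i\to j}\Hom_K(S_i,X_j)\to\Ext(S,X)\to0 .
\end{multline}
We write $S\perp X$ if $\Hom(S,X)=\Ext(S,X)=0$.

A map $d$ from the vertex set $Q_0$ to an abelian group extends additively to objects. Put
\[
\chi_d(S)=\sum_i(\dim S_i)\,d(i)-\sum_{a\colon i\to j}(\dim S_i)\,d(j).
\]
This is additive in $\dv S$ and in $d$. By \eqref{eq:standard}, $\chi_{\dv X}(S)=0$ when $S\perp X$.

Let $h^P$ be the projective $K$-representation with $\Hom(h^P,X)=X(P)$. Counting paths gives $\chi_d(h^P)=d(P)$. A $K$-matrix $f\colon P\to P'$ is the same thing as a morphism $f^*\colon h^{P'}\to h^P$. We put $S_f=\coker f^*$, so that $\Hom(S_f,X)=\ker f(X)$. Every quotient of $h^P$ has the form $S_f$ with $f^*$ injective.

\begin{lemma}\label{lem:Sf}
Let $f\colon P\to P'$ be a $K$-matrix. If $f(X)$ is surjective for some sincere $X$, then $f^*$ is injective. If $f^*$ is injective, then $\Ext(S_f,X)=\coker f(X)$ naturally in $X$, and $\chi_d(S_f)=d(P)-d(P')$.
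\end{lemma}

\begin{proof}
As $\im f^*$ is projective, $\ker f^*$ is a direct summand of $h^{P'}$. So $\Hom(\ker f^*,X)$ is a quotient of $\coker f(X)$. A nonzero projective has a nonzero map to each sincere $X$, which gives the first claim. The second follows from the resolution $0\to h^{P'}\to h^P\to S_f\to0$.
\end{proof}

\subsection{Rational closures and PI degrees}\label{subsec:rational}
We recall Cohn's calculus of rational expressions \cite[Chapter 7]{Cohn}. Consider a linear functor between additive categories, which we omit from the notation. Let $\Sigma$ be a class of morphisms that the functor makes invertible. Assume that $\Sigma$ contains the identities and every block triangular matrix with diagonal blocks in $\Sigma$. Then the morphisms $x=bv^{-1}a$, where $v\in\Sigma$ and $a,b$ come from the first category, are closed under composition, linear combinations and the formation of matrices. Moreover
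\begin{equation}\label{eq:schur}
f_x:=\begin{pmatrix}v&a\\-b&0\end{pmatrix}
=\begin{pmatrix}1&0\\-bv^{-1}&1\end{pmatrix}
\begin{pmatrix}v&0\\0&x\end{pmatrix}
\begin{pmatrix}1&v^{-1}a\\0&1\end{pmatrix}.
\end{equation}
So $x$ is invertible if and only if $f_x$ becomes invertible, and then $x^{-1}$ is a block of $f_x^{-1}$.

The \emph{PI degree} of a prime PI ring is the least $n$ such that the ring satisfies the standard identity of degree $2n$. We need the following consequence of \cite[Theorem 6.8]{BS}.

\begin{theorem}[Bergman--Small]\label{thm:BS}
The PI degree of a unital prime PI ring $B$ is a sum, with repetitions allowed, of PI degrees of simple factor rings of $B$.
\end{theorem}

\section{Perpendicular categories}\label{sec:perp}

Perpendicular categories were introduced in \cite{GL,Sch}. We use a version that involves both fields. For a $K$-representation $T$ of $Q$, put
\begin{align*}
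\U(T)&=\{k\text{-representations }V: T\perp V\},\\
\W(T)&=\{K\text{-representations }S: S\perp V\text{ for all }V\in\U(T)\}.
\end{align*}
The class $\U(T)$ is closed under extensions and direct summands, and $T\in\W(T)$.

\begin{lemma}\label{lem:W}
A $K$-representation $X$ lies in $\W(T)$ if and only if every $k$-matrix that is invertible on $T$ is invertible on $X$. Consequently $\W(T)$ is closed under kernels, cokernels and extensions.
\end{lemma}

\begin{proof}
Let $I_P$ be the injective $k$-representation with $\Hom(X,I_P)=X(P)^*$. The morphisms $I_{P'}\to I_P$ correspond to the $k$-matrices $v\colon P\to P'$, and $\Hom(X,-)$ takes such a morphism to the transpose of $v(X)$. Let $V$ and $C$ be its kernel and cokernel. Its image is injective, and hence a direct summand of $I_P$. Therefore $v(X)$ is invertible if and only if $X\perp V\oplus C$.

Every $k$-representation $V$ occurs in this way with $C=0$. So the conditions ``$v(X)$ is invertible'' and the conditions ``$X\perp V$'' form the same family of conditions on $X$. This proves the first claim. The second follows from the five lemma.
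\end{proof}

Thus $\W(T)$ is an abelian category whose objects have finite length. It may have many more simple objects than those occurring in $T$. The next result says that they bring no new dimension vectors, up to integer combinations. Since we are concerned with torsion, rational combinations would not suffice.

\begin{proposition}\label{prop:lattice}
Let $T_1,\dots,T_r$ be the composition factors of $T$ in $\W(T)$. Then $\dv S\in\sum_j\Z\dv T_j$ for every $S\in\W(T)$.
\end{proposition}

\begin{proof}
Suppose not. Then there is a homomorphism $\Z^{Q_0}\to\Z/n\Z$, for some $n$, that vanishes on all $\dv T_j$ but not on $\dv S$. Represent it by positive integers $w_i$, and let $P$ be the object with $w_i$ copies of the vertex $i$. Then $n$ divides each $\dim T_j(P)$, but it does not divide $\dim S(P)$.

Put $X=T\oplus S$. Let $B$ be the set of endomorphisms of $X(P)$ of the form $b(X)v(X)^{-1}a(X)$, where $a,b,v$ are $k$-matrices and $v$ is invertible on $T$. By Lemma \ref{lem:W} and Subsection \ref{subsec:rational}, $B$ is a unital $k$-algebra, and
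\begin{equation}\label{eq:local}
\text{an element of $B$ that is invertible on $T(P)$ is a unit of $B$.}
\end{equation}

Let $KB$ be the $K$-span of $B$. We claim that the $KB$-submodules of $X(P)$ are the spaces $X'(P)$, where $X'\subseteq X$ is a subrepresentation lying in $\W(T)$. These spaces are clearly submodules. Conversely, $P$ contains every vertex and $B$ contains all $k$-matrices $P\to P$, so a submodule has the form $X'(P)$ for a subrepresentation $X'$. If $v$ is invertible on $T$, then each entry $X_j\to X_i$ of $v(X)^{-1}$ is an entry of an element of $B$, and so it maps $X'_j$ into $X'_i$. Hence $v(X')$ is invertible, and $X'\in\W(T)$. In particular, the composition factors of the $KB$-module $T(P)$ are the $T_j(P)$.

Let $Y$ be any composition factor of $X(P)$. By Burnside's theorem, the image of $B$ spans $\End_K(Y)$ over $K$. As the standard identities are multilinear, $B/\Ann_B(Y)$ is a prime ring of PI degree $\dim_KY$.

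Next, every maximal ideal $\mathfrak m$ of $B$ equals $\Ann_B(T_j(P))$ for some $j$. Otherwise the ideal $K\mathfrak m$ of $KB$ maps onto $\End_K(T_j(P))$ for each $j$. Then $\prod_j\det(x|T_j(P))$ is a nonzero polynomial function of $x\in K\mathfrak m$. Since $k$ is infinite, this function cannot vanish on the $k$-subspace $\mathfrak m$, which spans $K\mathfrak m$. By \eqref{eq:local}, $\mathfrak m$ contains a unit, which is absurd.

So all simple factor rings of $B$ have PI degree divisible by $n$. Theorem \ref{thm:BS}, applied to $B/\Ann_B(Y)$, shows that $n$ divides $\dim_KY$ for each composition factor $Y$ of $S(P)$. Hence $n$ divides $\dim S(P)$, a contradiction.
\end{proof}

\section{Models}\label{sec:models}

\textbf{From now until the end of Section \ref{sec:algebra}, $G$ is a countable simple weakly unperforated Riesz group that is not order-isomorphic to $\Z$.} For $m\in G$ and a representation $W$, we write $m\dv W$ for the map $i\mapsto(\dim W_i)m$.

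\begin{definition}\label{def:model}
A \emph{model} is a triple $(Q,T,d)$ consisting of a quiver $Q$, a $K$-representation $T$ of $Q$ and a map $d\colon Q_0\to G^+\setminus\{0\}$, such that:
\begin{enumerate}[(M1)]
\item $\chi_d(S)=0$ for all $S\in\W(T)$;
\item for each $V\in\U(T)$ there is a decomposition
\begin{equation}\label{eq:decomp}
Nd=\sum_{j=1}^r m_j\dv W^j
\end{equation}
with $N\ge1$, $0<m_j\in G$, $W^j\in\U(T)$ and $W^1=V$.
\end{enumerate}
A \emph{morphism} $(Q,T,d)\to(Q',T',d')$ is a $k$-linear additive functor $\Phi\colon\cP(Q)\to\cP(Q')$ such that $d'(\Phi P)=d(P)$ for all $P$, and $V'\circ\Phi\in\U(T)$ for all $V'\in\U(T')$.
\end{definition}

In \eqref{eq:decomp} the sum $\bigoplus_jW^j$ is sincere, so $\U(T)$ has sincere members. By Lemma \ref{lem:Sf} and (M1),
\begin{equation}\label{eq:nocollapse}
d(P)=d(P')\ \text{ if some $K$-matrix $P\to P'$ is invertible on $\U(T)$.}
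\end{equation}
A morphism $\Phi$ sends no vertex to zero, so $V'\circ\Phi$ is sincere whenever $V'$ is.

\begin{lemma}\label{lem:isolated}
Let $(Q,T,d)$ be a model and let $0<e\in G$. Add to $Q$ an isolated vertex $p$, extend $T$ by zero, and extend $d$ to $d'$ by $d'(p)=e$. The result is a model, and the inclusion is a morphism.
\end{lemma}

\begin{proof}
The new class $\U$ consists of the pairs $(V,k^t)$ with $V\in\U(T)$. A representation perpendicular to all of them vanishes at $p$, which gives (M1). Given $(V,k^t)$, take \eqref{eq:decomp} and an integer $L\ge2$ with $LNe>tm_1$. Then $LNd'$ is the combination of the dimension vectors of $(V,k^t)$, $(V,0)$, $(0,k)$ and the $(W^j,0)$ for $j\ge2$, with respective coefficients $m_1$, $(L-1)m_1$, $LNe-tm_1$ and $Lm_j$.
\end{proof}

\begin{proposition}\label{prop:source}
Let $(Q,T,d)$ be a model. For $l=1,2$, let $a_l\colon A_l\to B_l$ and $c_l\colon C_l\to B_l$ be $K$-matrices such that $a_l$ is injective and $(a_l,c_l)$ is surjective on $\U(T)$. Assume that
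\[
d(B_1)-d(A_1)=d(B_2)-d(A_2)=e>0 .
\]
Form $Q'$ by adding a vertex $p$, with one arrow from $p$ to each summand of $C_1$ and of $C_2$. These arrows form $k$-matrices $z_l\colon p\to C_l$. Put
\[
\sigma_l=(a_l,c_lz_l)\colon A_l\oplus p\to B_l,\qquad T'=T\oplus S_{\sigma_1}\oplus S_{\sigma_2},
\]
where $T$ is extended by zero, and extend $d$ to $d'$ by $d'(p)=e$. Then $(Q',T',d')$ is a model, the inclusion is a morphism, and $\sigma_1,\sigma_2$ are invertible on $\U(T')$.
\end{proposition}

\begin{proof}
For $V\in\U(T)$, put $e_l(V)=\dim V(B_l)-\dim V(A_l)$ and $h(V)=e_1(V)-e_2(V)$. Let $\U_0$ be the class of those $V\in\U(T)$ with $h(V)=0$.

Each $V\in\U_0$ extends to a $k$-representation $V'$ of $Q'$, with $\dim V'_p=e_1(V)$, on which both $\sigma_l$ are invertible. Indeed, by hypothesis there are $K$-linear values of the $z_l$ that make the $\sigma_l$ invertible. This is a Zariski open condition and $k$ is infinite, so the values can be taken over $k$.

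Take a decomposition \eqref{eq:decomp}, and put $h_j=h(W^j)$. Then $\sum_jh_jm_j=N(e-e)=0$. We draw two conclusions.

First, if $h_1\ne0$ then some $h_j$ has the opposite sign. Hence every member of $\U(T)$ is a direct summand of a member of $\U_0$.

Second, let $i$ range over the indices with $h_i>0$, and $j$ over those with $h_j<0$. By refinement there are $m_{ij}\ge0$ with $h_im_i=\sum_jm_{ij}$ and $|h_j|m_j=\sum_im_{ij}$. Let $H$ be the product of all the $h_i$ and $|h_j|$. Then
\[
HNd=\sum_{h_s=0}Hm_s\dv W^s+\sum_{i,j}m_{ij}\dv\big((W^i)^{H/h_i}\oplus(W^j)^{H/|h_j|}\big).
\]
So each $V\in\U_0$ has a decomposition \eqref{eq:decomp} with $W^1=V$ and all terms in $\U_0$. Extend these terms to $Q'$, in any way that makes the $\sigma_l$ invertible. Since $\sum_jm_je_1(W^j)=Ne$, the extensions give a decomposition of $Nd'$.

In particular, the $\sigma_l$ are invertible on a sincere representation of $Q'$. By Lemma \ref{lem:Sf}, $\chi_{d'}(S_{\sigma_l})=0$, and $S_{\sigma_l}\perp V'$ if and only if $\sigma_l(V')$ is invertible. Since $p$ is a source, \eqref{eq:standard} shows that for a representation $X$ with $X_p=0$ we have
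\begin{equation}\label{eq:restrict}
X\perp V'\iff X|_Q\perp V'|_Q,\qquad\text{and}\qquad\chi_{d'}(X)=\chi_d(X|_Q).
\end{equation}
Therefore $\U(T')$ consists exactly of the extensions of members of $\U_0$ on which both $\sigma_l$ are invertible. This proves all the assertions except (M1).

By Proposition \ref{prop:lattice}, it is enough to check (M1) on the composition factors $X$ of $T$, $S_{\sigma_1}$ and $S_{\sigma_2}$ in $\W(T')$. Suppose that $X_p=0$. Then $X|_Q$ is perpendicular to every member of $\U_0$, and hence, passing to summands, to every member of $\U(T)$. So $\chi_{d'}(X)=0$ by \eqref{eq:restrict}. This covers all factors of $T$. The representation $S_{\sigma_l}$ is a quotient of $h^{A_l\oplus p}$, which has dimension one at $p$. So at most one of its factors is nonzero at $p$. Since $\chi_{d'}(S_{\sigma_l})=0$, the map $\chi_{d'}$ vanishes on that factor too.
\end{proof}

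\begin{corollary}\label{cor:steps}
Let $(Q,T,d)$ be a model. In each of the following cases there is a morphism to a model $(Q',T',d')$ with the stated property.
\begin{enumerate}[\rm(a)]
\item If $d(P_1)=d(P_2)$: there are $k$-matrices $C\to P_1$ and $C\to P_2$, for some object $C$, that are invertible on $\U(T')$.
\item If a $K$-matrix $f$ is surjective on $\U(T)$: there is a $k$-matrix $z$ such that $fz$ is invertible on $\U(T')$.
\item If a $K$-matrix $f$ is injective on $\U(T)$: there is a $k$-matrix $z$ such that $(f,z)$ is invertible on $\U(T')$.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts (a) and (b) are trivial if the targets are zero. Otherwise apply Proposition \ref{prop:source} with $A_l=0$, taking $c_l=1_{P_l}$ in (a) and $c_1=c_2=f$ in (b).

In (c), we may assume that $f\colon A\to B$ is not surjective on some $V\in\U(T)$. Then \eqref{eq:decomp} gives
\[
N(d(B)-d(A))=\sum_j\big(\dim\coker f(W^j)\big)m_j>0,
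\]
so $d(B)-d(A)>0$ by weak unperforation. Apply Proposition \ref{prop:source} with $a_1=a_2=f$ and $c_1=c_2=1_B$.
\end{proof}

\section{Absorption by a universal extension}\label{sec:absorb}

The rank of a matrix usually jumps as the representation varies. The following result removes the jumps.

\begin{theorem}\label{thm:absorb}
Let $(Q,T,d)$ be a model and let $f\colon P\to P'$ be a $K$-matrix. There is a morphism $\Phi$ to a model $(Q',T',d')$ such that:
\begin{enumerate}[\rm(a)]
\item there is a $K$-matrix $g$ with source $\Phi P$ that is surjective on $\U(T')$ and satisfies $\ker g(V')=\ker(\Phi f)(V')$ for all $V'\in\U(T')$;
\item if $f$ is not injective on $\U(T)$, then $\Phi f$ is injective on no sincere member of $\U(T')$, and likewise for surjectivity.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: the choice of a representation.}
Let $S_0$ be the intersection of the kernels of all morphisms $S_f\to V\otimes K$ with $V\in\U(T)$, and put $S=S_f/S_0$. Finitely many morphisms suffice, so $S$ embeds in $W\otimes K$ for some $W\in\U(T)$. Adding summands to $W$, we arrange that $f(W)$ is not injective if $f$ is not injective on $\U(T)$, and likewise for surjectivity.

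As $S$ is a quotient of $h^P$, we have $S=S_{\bar f}$ for some $\bar f\colon P\to P''$ with $\bar f^*$ injective. By the definition of $S_0$,
\begin{equation}\label{eq:sameker}
\ker\bar f(V)=\ker f(V)\qquad\text{for all }V\in\U(T).
\end{equation}

\emph{Step 2: the functor.}
For a finite-dimensional space $U$ with a chosen basis and an object $E$, write $U\otimes E$ for the sum of $\dim U$ copies of $E$. Let
\[
E=\bigoplus_{a\colon i\to j}W_i^*\otimes j,\qquad\text{so that}\qquad V(E)=\bigoplus_{a\colon i\to j}\Hom_k(W_i,V_j).
\]
For a $k$-representation $V$, define $\widetilde V$ by $\widetilde V_i=V_i\oplus(W_i\otimes V(E))$, where an arrow $a$ acts by
\[
(v,\,w\otimes\xi)\longmapsto\big(V_av+\xi_a(w),\ W_aw\otimes\xi\big).
\]
There is an exact sequence
\begin{equation}\label{eq:universal}
0\to V\to\widetilde V\to W\otimes V(E)\to0 .
\end{equation}

Take a decomposition \eqref{eq:decomp} with $W^1=W$. Let $Q'$ be $Q$ together with isolated vertices $p_1,\dots,p_r$, and let $T'$ be $T$ extended by zero. Put
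\[
\Phi(i)=i\oplus(W_i\otimes E)\oplus\bigoplus_{j=1}^r(W^j_i\otimes p_j).
\]
For an arrow $a$, let $\Phi(a)$ act on the first two summands by the formula above, and on the others by $W^j_a\otimes1$. This is a $k$-matrix whose entries are $a$ and scalars. If $V'\in\U(T')$ and $V=V'|_Q$, then
\begin{equation}\label{eq:pullback}
V'\circ\Phi=\widetilde V\oplus\bigoplus_j(W^j\otimes V'_{p_j}),
\end{equation}
which lies in $\U(T)$. If $V'$ is sincere, then $W$ is a direct summand of \eqref{eq:pullback}. This gives (b).

\emph{Step 3: the matrix $g$.}
In this step we extend scalars to $K$. Each extension of $W$ by $V$ is given by some $\xi\in V(E)$, and is then the pullback of \eqref{eq:universal} along $w\mapsto w\otimes\xi$. The restriction $\Ext(W,V)\to\Ext(S,V)$ is onto, because $S\subseteq W$ and the category is hereditary. Hence the connecting map
\[
\Hom(S,W\otimes V(E))\to\Ext(S,V)
\]
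is onto, and so $\Ext(S,V)\to\Ext(S,\widetilde V)$ is zero. By Lemma \ref{lem:Sf}, this says that $V(P'')\subseteq\im\bar f(\widetilde V)$. Therefore the image of $(\Phi\bar f)(V')$ is
\[
V(P'')\oplus\big(\im\bar f(W)\otimes V(E)\big)\oplus\bigoplus_j\big(\im\bar f(W^j)\otimes V'_{p_j}\big).
\]
Choose $K$-linear projections $\pi_j\colon W^j(P'')\to\im\bar f(W^j)$; they do not depend on $V'$. Let $g$ be $\Phi\bar f$ followed by the scalar matrix
\[
1_{P''}\oplus(\pi_1\otimes1_E)\oplus\bigoplus_j(\pi_j\otimes1_{p_j}).
\]
Then $g(V')$ is surjective and has the same kernel as $(\Phi\bar f)(V')$. Now (a) follows from \eqref{eq:sameker}.

\emph{Step 4: the map $d'$.}
Put $c=2+\sum_j\dim W^j(E)$. By Lemma \ref{lem:divide}, there are $\varepsilon>0$ and $m_j'\in G$ such that $c\varepsilon\le m_j$, and such that $\rho_j:=m_j-Nm_j'$ satisfies $0<\rho_j\le\varepsilon$ for all $j$. Put
\[
d_0=d-\sum_jm_j'\dv W^j,\qquad\text{so that}\qquad Nd_0=\sum_j\rho_j\dv W^j .
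\]
Define $d'=d_0$ on $Q_0$, and
\[
d'(p_1)=m_1'-d_0(E),\qquad d'(p_j)=m_j'\quad(j\ge2).
\]
Then $d'(\Phi i)=d(i)$ for every vertex $i$ of $Q$. We have $Nd_0(i)>0$, because $\bigoplus_jW^j$ is sincere. We also have $Nd'(p_j)\ge m_j-(c-1)\varepsilon>0$. By weak unperforation, $d'$ takes its values in $G^+\setminus\{0\}$.

By Lemma \ref{lem:isolated}, it remains to check that $(Q,T,d_0)$ is a model. For $X\in\W(T)$ we have $\chi_d(X)=0$ and $\chi_{\dv W^j}(X)=0$. So $\chi_{d_0}(X)=0$, which is (M1). For (M2), choose $L$ with $L\rho_j>m_j$ for all $j$. Then
\[
LNd_0=Nd+\sum_j(L\rho_j-m_j)\dv W^j .
\]
Given $V\in\U(T)$, some multiple $N_1d$ has a decomposition with first term $V$. Multiply the last equation by $N_1$ and substitute that decomposition.
\end{proof}

\section{The regular algebra}\label{sec:algebra}

\subsection{A sequence of models}
The group $\Gamma=\Aut(K/k)$ acts on $K$-matrices through their coefficients, and this action commutes with morphisms of models. Since $K$ is algebraically closed, two finite tuples in $K$ with the same ideal of polynomial relations over $k$ are conjugate under $\Gamma$. A polynomial ring in finitely many variables over $k$ has countably many ideals. So the $K$-matrices of a given quiver fall into countably many orbits.

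For a $k$-representation $V$, each $\gamma\in\Gamma$ acts semilinearly on $V\otimes K$ and conjugates $f(V)$ into $(\gamma f)(V)$. Hence a morphism that satisfies the conclusion of Corollary \ref{cor:steps}(b), Corollary \ref{cor:steps}(c) or Theorem \ref{thm:absorb} for $f$ also satisfies it for $\gamma f$. One keeps $z$ and replaces $g$ by $\gamma g$.

Each model therefore sets only countably many tasks. Starting from the empty quiver, we use Lemma \ref{lem:isolated}, Corollary \ref{cor:steps}, Theorem \ref{thm:absorb} and a diagonal enumeration to obtain a sequence of models and morphisms
\[
(Q^0,T^0,d^0)\to(Q^1,T^1,d^1)\to\cdots
\]
with the properties listed below. We write $\U_n=\U(T^n)$, identify objects and matrices with their images at later stages, and write $d$ for all the $d^n$. In (P3)--(P5), $f$ is any $K$-matrix of any stage $n$.
\begin{enumerate}[(P1)]
\item Each element of $G^+$ equals $d(P)$ for an object $P$ of some stage.
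\item If $d(P_1)=d(P_2)$, there are $k$-matrices $C\to P_1$ and $C\to P_2$ that are invertible on $\U_m$ for large $m$.
\item If $f$ is surjective (respectively injective) on $\U_n$, there is $z$ such that $fz$ (respectively $(f,z)$) is invertible on $\U_m$ for large $m$.
\item There is a $K$-matrix $g$ that is surjective and has the same kernel as $f$ on $\U_m$, for large $m$.
\item Either $f$ is injective on $\U_m$ for all large $m$, or for all large $m$ it is injective on no sincere member of $\U_m$. The same holds for surjectivity.
\end{enumerate}
Once established, each property persists at later stages, because morphisms pull $\U_{m+1}$ back into $\U_m$ and preserve sincerity.

\subsection{The rational closure}
Choose a sincere $V^m\in\U_m$ for every $m$. Let $\cE$ be the following $K$-linear additive category. Its objects are those of $\varinjlim\cP(Q^n)$. A morphism $P\to P'$ is a sequence of $K$-linear maps
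\[
V^m(P)\otimes K\to V^m(P')\otimes K,
\]
defined for large $m$, where two sequences are identified if they eventually agree. Statements about injectivity, surjectivity, kernels and images in $\cE$ refer to all large $m$.

Every $K$-matrix gives a morphism of $\cE$. By (P5), if a $K$-matrix is injective or surjective in $\cE$, then it is so on all of $\U_m$ for large $m$.

Let $\cR$ be the subcategory of $\cE$ consisting of the morphisms $bv^{-1}a$, where $a,b,v$ are $K$-matrices and $v$ is invertible in $\cE$. By Subsection \ref{subsec:rational}, it is $K$-linear and additive, and a morphism of $\cR$ that is invertible in $\cE$ is invertible in $\cR$.

\begin{proposition}\label{prop:iso}
Two objects $P,P'$ are isomorphic in $\cR$ if and only if $d(P)=d(P')$.
\end{proposition}

\begin{proof}
Sufficiency is (P2). Conversely, let $x=bv^{-1}a\colon P\to P'$ be invertible, where $v\colon P_1\to P_2$. The $K$-matrices $v$ and $f_x\colon P_1\oplus P\to P_2\oplus P'$ are invertible in $\cE$, and hence on $\U_m$ for large $m$. By \eqref{eq:nocollapse}, $d(P_1)=d(P_2)$ and $d(P_1)+d(P)=d(P_2)+d(P')$.
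\end{proof}

\begin{proposition}\label{prop:regular}
Every morphism of $\cR$ is a split epimorphism followed by a split monomorphism.
\end{proposition}

\begin{proof}
Let $x=bv^{-1}a\colon P\to P'$, where $v\colon P_1\to P_2$. By \eqref{eq:schur}, the $K$-matrix $f_x$ differs from $v\oplus x$ by automorphisms in $\cR$.

Suppose first that $x$ is injective. Then so is $f_x$, and (P3) gives $z$ such that $(f_x,z)$ is invertible. So there is an invertible morphism of the form
\[
\begin{pmatrix}v&0&z_1\\0&x&z_2\end{pmatrix}
\]
in $\cR$, and $(x,z_2)$ is invertible. The two components of its inverse give a left inverse of $x$ and a split epimorphism with kernel $\im x$, both in $\cR$.

Now let $x$ be arbitrary. By (P4) and (P3), there is a split epimorphism in $\cR$ with the same kernel as $f_x$. Composing with an automorphism, we get a split epimorphism $(g_1,g_2)\colon P_1\oplus P\to B$ with kernel $0\oplus\ker x$. Since $g_1$ is injective, the first case gives a split epimorphism $q\colon B\to C$ with kernel $\im g_1$. Then $r=qg_2$ is a split epimorphism, because $q(g_1,g_2)=(0,r)$ is one. Moreover
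\[
\ker r=g_2^{-1}(\im g_1)=\ker x .
\]
If $rs=1$, then $x=(xs)r$ and $xs$ is injective. By the first case, $xs$ is a split monomorphism.
\end{proof}

\noindent\emph{Proof of Theorem \ref{ThmA}.}
An algebra over the algebraic closure of a field is also an algebra over that field. So we may assume that $K$ is algebraically closed, and take for $k$ the algebraic closure of its prime field. If $G\cong\Z$, a matrix algebra over $K$ will do. Otherwise the construction above applies.

Choose $P$ with $d(P)=u$, and put $R=\End_{\cR}(P)$. Write a morphism $x$ of $\cR$ as $x=jr$, where $tj=1$ and $rs=1$. Then $x(st)x=x$, so $R$ is a regular $K$-algebra. If $x$ is idempotent, then $rj=tx^2s=txs=1$. So idempotents split in $\cR$.

By (P1) and Proposition \ref{prop:iso}, the map $d$ identifies the monoid of isomorphism classes of $\cR$ with $G^+$. As $u$ is an order-unit, every object is a direct summand of some $P^n$. Therefore $\cR$ is equivalent to the category of finitely generated projective $R$-modules, and $(\V(R),[R])\cong(G^+,u)$. This monoid is simple and cancellative, so $R$ is simple and unit-regular \cite[Theorem 4.5]{vnrr}.\qed

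\section{Separativity over uncountable fields}\label{sec:obstruction}

For elements $p,x$ of a monoid, write $p\ll x$ if $np\le x$ for all $n$. The perturbation by scalars in the next proof comes from \cite{GM}. We use it without assuming the existence of a rank function.

\begin{proposition}\label{prop:cancel}
Let $R$ be a regular algebra over an uncountable field $K$, and assume that $\V(R)$ is countable. If $x+a=x+b$ in $\V(R)$, then
\[
a+p_1+p_2=b+q_1+q_2
\]
for some $p_1,p_2,q_1,q_2\ll x$.
\end{proposition}

\begin{proof}
Let $X,A,B$ be finitely generated projective modules representing $x,a,b$. Since $R$ is regular, kernels, images and cokernels of maps between such modules are again finitely generated projective. Put $Y=X\oplus A\cong X\oplus B$. There are surjections $\pi_A,\pi_B\colon Y\to X$ with kernels isomorphic to $A$ and $B$. Let $\iota_A,\iota_B$ be right inverses of them.

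For $0\ne\mu\in K$, put $\varphi_\mu=\iota_B-\mu\iota_A\colon X\to Y$. Then
\[
\pi_A\varphi_\mu=\pi_A\iota_B-\mu,\qquad\pi_B\varphi_\mu=-\mu(\pi_B\iota_A-\mu^{-1}).
\]
The classes of the kernels and cokernels of these two maps are constant for $\mu$ in some infinite set. For $t\in\End(X)$ and distinct scalars $\lambda_1,\dots,\lambda_n$, the submodules $\ker(t-\lambda_i)$ are independent, and $X\to\bigoplus_i\coker(t-\lambda_i)$ is onto. So for $\mu$ in that infinite set, all four classes are $\ll x$. Fix such a $\mu$, and write $\varphi=\varphi_\mu$.

The exact sequence
\[
\ker(\pi_A\varphi)\to\ker\pi_A\to\coker\varphi\to\coker(\pi_A\varphi)\to0
\]
gives $a+p_1=[\coker\varphi]+q_2$, where $p_1=[\coker(\pi_A\varphi)]$ and $q_2\le[\ker(\pi_A\varphi)]$. In the same way, $b+q_1=[\coker\varphi]+p_2$ with $q_1,p_2\ll x$. Add $p_2$ to the first equality and $q_2$ to the second.
\end{proof}

\begin{corollary}\label{cor:separative}
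Let $R$ be a regular algebra over an uncountable field. If $\V(R)$ is countable and simple, then it is separative.
\end{corollary}

\begin{proof}
Let $2a=a+b=2b$. If no nonzero element is $\ll a$, then Proposition \ref{prop:cancel} with $x=a$ gives $a=b$. The same holds with $b$ in place of $a$. Otherwise simplicity gives $2a\le a$ and $2b\le b$. Write $a=2a+s$. Since $a\le2a=2b\le b$, the equality $a+(a+s)=a$ implies $b+(a+s)=b$. Hence $b=a+b+s=2a+s=a$.
\end{proof}

\end{document}
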